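\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of uniformisation for K\"ahler surfaces]{A short proof of the uniformisation of complete K\"ahler surfaces with positive sectional curvature}
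\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datar, Pingali and Seshadri that a complete non-compact K\"ahler surface with positive sectional curvature is biholomorphic to $\CC^2$.

Our weight function is a limit of relative extremal functions, and its Lipschitz bound comes from the second variation formula. Integration by parts gives a Bernstein--Walsh inequality for pluricanonical forms, which takes the place of the B\'ezout estimates. The $L^1$ form of the Ohsawa--Takegoshi theorem then identifies the surface with a Zariski open subset of an affine surface. The proof uses no heat flow, no Ricci flow and no curvature integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positive curvature leaves a K\"ahler manifold very little freedom as a complex manifold. The natural notion here is the bisectional curvature
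$$BK(a,b)=\Rm(a,b,b,a)+\Rm(a,Jb,Jb,a),$$
and we write $BK>0$ if it is positive for all non-zero tangent vectors $a,b$ at every point. This condition follows from positive sectional curvature, and it implies $Ric>0$. By the work of Mori \cite{Mori} and Siu--Yau \cite{SY}, the only compact examples are projective spaces. Yau \cite{Yau} conjectured that the only complete non-compact example of dimension $n$ is $\CC^n$. The case of positive sectional curvature is known as the Greene--Wu conjecture.

For a long time, progress depended on assumptions at infinity. Mok \cite{Mok84} obtained affine embeddings from maximal volume growth and curvature decay. Following Chau--Tam \cite{CT}, Liu \cite{Liu} and Lee--Tam \cite{LT} proved the conjecture under maximal volume growth alone. Chen--Zhu \cite{CZ} treated surfaces with bounded positive sectional curvature and $\int Ric^2<\infty$. Datar, Pingali and Seshadri removed the integral condition in \cite{DPS1} and the curvature bound in \cite{DPS2}, arriving at the following result. The purpose of this paper is to give it a much simpler proof.

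\begin{theorem}\label{thm:main}
Every complete non-compact K\"ahler surface of positive sectional curvature is biholomorphic to $\CC^2$.
\end{theorem}

As in \cite{DPS2}, a K\"ahler manifold is called \emph{strongly Stein} if it has a smooth plurisubharmonic (psh) exhaustion function with bounded gradient. Classical results, recalled in Section \ref{sec:background}, reduce Theorem \ref{thm:main} to the next statement, which also contains Theorem 2 of \cite{DPS2}.

\begin{theorem}\label{thm:strong}
Suppose that the complete non-compact K\"ahler surface $(X,\omega)$ has $BK>0$, is strongly Stein, and satisfies $H^2(X;\ZZ)=0$. Then $X$ is biholomorphic to a Zariski open subset of an affine algebraic surface.
\end{theorem}

\subsection{An outline of the proof}
On $\CC^2$, polynomials are recognised by comparing them with the extremal function $\log^+|z|$ of the unit ball. We imitate this on $X$ in three steps.

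\begin{itemize}
\item (the weight) We construct a non-constant Lipschitz psh function $\phi$ that vanishes on a small ball $B$ and satisfies $(\ddbar\phi)^2=0$ outside $B$. It is a limit of normalised upper envelopes. The one geometric input is that sup-convolution preserves psh functions when $BK>0$, and makes them strictly psh wherever it increases them.
\item (the estimate) If a pluricanonical form $\sigma$ satisfies $|\sigma|e^{-q\phi}\in L^p$ for some $p>0$, we show that $|\sigma|\le e^{q\phi}\max_B|\sigma|$ everywhere. By the three circles theorem, the forms of growth $e^{q\phi}$ then make up a space of dimension $O(q^2)$. Their quotients therefore form the function field of an affine surface $Y$, and the complement $U$ of a curve in $X$ embeds in $Y$ as a Stein open set.
\item (quasi-surjectivity) The estimate implies that the holomorphic functions on $U$ that are integrable against a fixed polynomial weight are rational, with poles on a fixed curve. On the other hand, $1/z$ is locally integrable in the plane, so extension from curves produces such functions that blow up on the boundary of $U$. Hence $U$ contains a Zariski open set. Adjoining finitely many more functions then embeds all of $X$.
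\end{itemize}

\subsection{Comparison to previous works}
\begin{itemize}
\item {\bf The work of Datar--Pingali--Seshadri.} The idea of using a Lipschitz psh weight of finite Monge--Amp\`ere mass is due to these authors \cite{DPS1,DPS2}, and the integration by parts in Proposition \ref{prop:BW} descends from their B\'ezout estimates (see also \cite{DPS3}). They obtain the weight from non-degenerate Monge--Amp\`ere equations, or in \cite{DPS4} from Bellman equations, by means of a priori estimates, and they smooth it by the heat flow. Here Lemma \ref{lem:sup} does the work of both the gradient estimate and the smoothing. Their proof of quasi-projectivity needs B\'ezout estimates for sections and their derivatives, on $X$ and on $\mathbb P(T_X)$. It also needs intersection numbers, the finiteness of the total curvature of curves, the theorems of Huber and Simha, and a resolution of singularities. None of these appears below, and no result of \cite{DPS1,DPS2,DPS3,DPS4} is used.
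\item {\bf Other recent work.} J.~Wu \cite{JWu} weakens the topological hypotheses of \cite[Theorem 2]{DPS2}, using that theorem as an input. A preprint of OpenAI \cite{OAI} presents a proof of Yau's conjecture in all dimensions. It constructs a K\"ahler--Ricci flow without curvature bounds, derives Harnack inequalities from a variational problem for holomorphic discs, and assembles shrinking charts by means of polynomial automorphisms. A different proof of the conjecture for surfaces is announced in \cite{DPS4}. These statements are more general than Theorem \ref{thm:main}, and our argument is independent of them.
\item {\bf Borrowed ideas.} The second variation in Lemma \ref{lem:sup} is the one used by Frankel \cite{Fr}, and by H.~Wu \cite{Wu} for Busemann functions. Its application to envelopes adapts the translation argument of Walsh \cite{Wal}. The passage from a multiplicity bound to an algebraic model follows Mok \cite{Mok84,Mok90} and Demailly \cite{De85}, and the use of topology to bound the number of exceptional curves is Demailly's. Mok \cite{Mok89} counted the punctures of a curve with integrable quadratic differentials, and Section \ref{sec:qs} carries that idea over to the surface itself. The $L^1$ extension theorem is due to Berndtsson--P\u aun \cite{BP}. Ning--Zhang--Zhou \cite{NZZ} used it, as we do, to produce functions that blow up at a boundary point.
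\end{itemize}

\subsection{Organisation of the paper}
Section \ref{sec:background} states the classical theorems that we quote and proves two lemmas. The weight and the main estimate are in Section \ref{sec:BW}, and Section \ref{sec:cons} draws two consequences. Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:discussion} comments on the hypotheses.

\section{Background and basic results}\label{sec:background}

The manifold $X$ is always connected. We write $d$ and $dV$ for its distance and volume, and $L^p$ refers to $dV$. A function is \emph{strictly psh} if it is locally the sum of a psh function and a smooth function with positive definite Levi form.

\subsection{Classical theorems}

\begin{thm}[\cite{GM,CG,GW}]\label{thm:GW}
A complete non-compact Riemannian manifold with positive sectional curvature is diffeomorphic to Euclidean space, and has a smooth strictly convex exhaustion function with bounded gradient.
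\end{thm}

\begin{thm}[Ramanujam \cite{Ra}]\label{thm:Ra}
A smooth complex algebraic surface that is contractible and simply connected at infinity is isomorphic to $\CC^2$.
\end{thm}

\begin{thm}[H\"ormander; see {\cite[Th\'eor\`eme 5.1]{De82}}]\label{thm:Hor}
Let $X$ be a Stein manifold with a K\"ahler metric of positive Ricci curvature, and let $\varphi$ be psh. If $\beta$ is a smooth, compactly supported, $\dbar$-closed $(0,1)$-form with $\int_X|\beta|^2e^{-\varphi}dV<\infty$, then $\beta=\dbar h$ for a smooth function $h$ with $\int_X|h|^2e^{-\varphi}dV<\infty$.
\end{thm}

We also use the basic theory of Bedford and Taylor \cite{BT1,BT2}. For continuous psh functions $u,u'$ on a surface,
$$\ddbar u\wedge\ddbar u':=\ddbar(u\,\ddbar u')$$
is a positive measure. It is symmetric and bilinear in $u,u'$, and continuous under locally uniform convergence. Moreover, given a relatively compact coordinate ball, there is a continuous psh function $\tilde u\ge u$ that equals $u$ outside the ball and satisfies $(\ddbar\tilde u)^2=0$ inside it.

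\subsection{Extension of integrable functions}
Let $U$ be a Stein surface with a local biholomorphism $z=(z_1,z_2):U\to\CC^2$, and let $S=\{z_2=0\}$. Let $\lambda$ and $\lambda_S$ be the pull-backs of Lebesgue measure to $U$ and $S$. The following is a special case of the main theorem of \cite{OT}.

\begin{thm}[Ohsawa--Takegoshi]\label{thm:OT}
There is an absolute constant $c_0$ such that, for every smooth psh function $\varphi$ on $U$, each $g\in\sO(S)$ has an extension $G\in\sO(U)$ with
$$\int_U\frac{|G|^2e^{-\varphi}}{(1+|z_2|^2)^2}\,d\lambda\le c_0\int_S|g|^2e^{-\varphi}\,d\lambda_S,$$
provided that the right hand side is finite.
\end{thm}

The $L^1$ version follows by the argument of \cite{BP}, which we recall.

\begin{lem}\label{lem:L1}
Let $\varphi$ be smooth and psh on $U$, and put $d\nu=e^{-\varphi}(1+|z_2|^2)^{-2}d\lambda$. Every $g\in\sO(S)$ with $I:=\int_S|g|e^{-\varphi}d\lambda_S<\infty$ has an extension $G\in\sO(U)$ with $\int_U|G|\,d\nu<\infty$.
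\end{lem}

\begin{proof}
Let $U'\Subset U$ be a Stein open set, and let $\mu$ be the infimum of $\int_{U'}|G|\,d\nu$ over all $G\in\sO(U')$ that equal $g$ on $S\cap U'$. It is finite, because $g$ extends to $U$ by Cartan's Theorem B. Given such a $G$ and $\ep>0$, put $H=(|G|^2+\ep^2)^{1/2}$. Theorem \ref{thm:OT} on $U'$, with the weight $\varphi+\log H$, gives an extension $G'$ with $\int_{U'}|G'|^2H^{-1}d\nu\le c_0I$. By Cauchy--Schwarz,
$$\mu^2\le\Big(\int_{U'}|G'|\,d\nu\Big)^2\le c_0I\int_{U'}H\,d\nu .$$
Letting $\ep\to0$ and taking the infimum over $G$, we get $\mu\le c_0I$. Now exhaust $U$ by such sets $U'$, and apply Montel's theorem and Fatou's lemma.
\end{proof}

\subsection{Sup-convolution}
For a function $u$ on $X$ and $t>0$, put
$$Q_tu(x)=\sup_{y\in X}\Big\{u(y)-\frac{d(x,y)^2}{4t}\Big\}.$$
Clearly $Q_tu\ge u$. We will repeatedly use the inequality
\begin{equation}\label{eq:square}
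\Lambda r-\frac{r^2}{4t}\le\Lambda^2t .
\end{equation}
It shows, for instance, that $Q_tu\le u+\Lambda^2t$ if $u$ is $\Lambda$-Lipschitz.

\begin{lem}\label{lem:sup}
Let $X$ be a complete K\"ahler manifold with $BK>0$, and let $u$ be a continuous psh function bounded above by a Lipschitz function. Then $Q_tu$ is continuous and psh on $X$, and it is strictly psh on the open set $\{Q_tu>u\}$.
\end{lem}

\begin{proof}
By the growth condition the supremum is attained, and the maximising points $y$ stay in a compact set as long as $x$ does. In particular $Q_tu$ is continuous.

Let $\alpha(\zeta)$ be a holomorphic disc with $\alpha(0)=x$. Let $y$ be a maximising point for $x$, and let $\gamma:[0,1]\to X$ be a minimising geodesic from $x$ to $y$, with parallel transport $\Pi_s:T_xX\to T_{\gamma(s)}X$. Put $V(s)=\Pi_s\alpha'(0)$, where the prime is the derivative in the real direction. Choose a holomorphic disc $\beta$ with $\beta(0)=y$ and $\beta'(0)=V(1)$. For small $\zeta$, write $\alpha=\exp_x a$ and $\beta=\exp_y\Pi_1b$, and join $\alpha(\zeta)$ to $\beta(\zeta)$ by the path
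$$s\mapsto\exp_{\gamma(s)}\Pi_s\big((1-s)a(\zeta)+sb(\zeta)\big).$$
Let $E(\zeta)$ be the integral of the squared speed of this path. Then $E$ is smooth, $E(\zeta)\ge d(\alpha(\zeta),\beta(\zeta))^2$, and $E(0)=d(x,y)^2$.

The variation fields in the real and imaginary directions are the parallel fields $V$ and $JV$. When the two second variation formulae are added, the boundary terms cancel, because holomorphic discs in a K\"ahler manifold are harmonic maps. Thus
$$\Delta_\zeta E(0)=-2\int_0^1BK(\dot\gamma,V)\,ds .$$
Now $Q_tu\circ\alpha\ge u\circ\beta-E/4t$, with equality at $0$, and $u\circ\beta$ is subharmonic. Averaging over circles gives
\begin{equation}\label{eq:mean}
\liminf_{r\to0}\frac{4}{r^2}\Big(\frac1{2\pi}\int_0^{2\pi}Q_tu(\alpha(re^{i\theta}))\,d\theta-Q_tu(x)\Big)\ge\frac1{2t}\int_0^1BK(\dot\gamma,V)\,ds .
\end{equation}
The right hand side is non-negative. By Blaschke's criterion, a continuous function of one complex variable for which this lower limit is non-negative at every point is subharmonic. So $Q_tu$ is psh.

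If $Q_tu(x_0)>u(x_0)$, then for $x$ near $x_0$ the speed $|\dot\gamma|=d(x,y)$ is bounded away from zero, since $u(y)\ge Q_tu(x)$. The geodesics also stay in a compact set. The right hand side of \eqref{eq:mean} is then at least $c|\alpha'(0)|^2$, with $c>0$ uniform. Hence, in coordinates $\xi$ near $x_0$, the same criterion applies to $Q_tu-\ep|\xi|^2$ for small $\ep>0$.
\end{proof}

\section{The Bernstein--Walsh inequality}\label{sec:BW}

From now on $(X,\omega)$ satisfies the hypotheses of Theorem \ref{thm:strong}, and $\rho$ is a smooth psh exhaustion function with bounded gradient.

\subsection{The weight}
Fix a point $o$ with $d\rho(o)\ne0$, and holomorphic coordinates $\xi$ centred at $o$, scaled so that they are defined near the closed balls
$$B=\{|\xi|\le1\}\subset B'=\{|\xi|\le e\}.$$
By the maximum principle, $\max_B\rho<\max_{B'}\rho$. We normalise $\rho$ so that these two maxima are $0$ and $1$. Let $L$ be a Lipschitz constant, with respect to $d$, both for $\rho$ on $X$ and for $\log^+|\xi|$ on $B'$. Recall Hadamard's three circles theorem: if $v$ is psh near $B'$, then $\max_{|\xi|\le r}v$ is a convex function of $\log r$.

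\begin{prop}\label{prop:weight}
There is an $L$-Lipschitz psh function $\phi\ge0$ on $X$ such that
$$\phi=0\ \text{ on }B,\qquad\max_{B'}\phi=1,\qquad(\ddbar\phi)^2=0\ \text{ on }X\setminus B.$$
\end{prop}

\begin{proof}
For $R>1$, let $\sF_R$ be the family of continuous psh functions $u$ on $X$ with $u\le0$ on $B$ and $u\le\max(\rho,R)$ on $X$. Put
$$u_R=\sup_{u\in\sF_R}u,\qquad a_R=\sup_{B'}u_R,\qquad\Lambda=La_R.$$
Since $0$ and $\rho$ belong to $\sF_R$, we have $u_R\ge0$ and $1\le a_R\le R$. We claim that $u_R$ is $\Lambda$-Lipschitz.

Let $u\in\sF_R$. As $\max(\rho,R)$ is $\Lambda$-Lipschitz, $Q_tu\le\max(\rho,R)+\Lambda^2t$ on $X$. Next let $x\in B$. For $y\in B'$, the three circles theorem gives
$$u(y)\le a_R\log^+|\xi(y)|\le\Lambda d(x,y).$$
For $y\notin B'$, we have $u(y)\le R+\Lambda d(x,y)$ and $d(x,y)\ge d(B,X\setminus B')>0$. So in this case $u(y)\le d(x,y)^2/4t$ whenever $t\le t_0$, where $t_0>0$ does not depend on $u$, $x$ or $y$. By \eqref{eq:square}, it follows that $Q_tu\le\Lambda^2t$ on $B$ for $t\le t_0$.

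By Lemma \ref{lem:sup}, we conclude that $Q_tu-\Lambda^2t\in\sF_R$, and so this function is at most $u_R$. Taking the supremum over $u$,
$$u_R(y)\le u_R(x)+\frac{d(x,y)^2}{4t}+\Lambda^2t\qquad(x,y\in X,\ 0<t\le t_0).$$
For nearby points we may take $t=d(x,y)/2\Lambda$, which gives $u_R(y)\le u_R(x)+\Lambda d(x,y)$. The claim follows by subdividing geodesics.

Being continuous, $u_R$ is psh and belongs to $\sF_R$. Its Bedford--Taylor modification $\tilde u_R\ge u_R$ on a ball with closure in $\{\rho<R\}\setminus B$ also belongs to $\sF_R$, by the maximum principle. So $\tilde u_R=u_R$, and $(\ddbar u_R)^2=0$ on $\{\rho<R\}\setminus B$. The functions $u_R/a_R$ are $L$-Lipschitz and vanish on $B$. By Arzel\`a--Ascoli they converge locally uniformly along some sequence $R\to\infty$, and the limit $\phi$ has all the stated properties.
\end{proof}

\begin{cor}\label{cor:psi}
There is a continuous strictly psh function $\psi$ on $X$ with $\phi\le\psi\le\phi+2L^2$. Moreover $X$ is Stein, and every holomorphic line bundle on $X$ is trivial.
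\end{cor}

\begin{proof}
Take $\psi=\sum_{k\ge1}2^{-k}Q_k\phi$. The bounds and the continuity follow from $\phi\le Q_k\phi\le\phi+L^2k$. Since $\phi$ is psh and non-constant, it has no global maximum. So at each point $Q_k\phi>\phi$ for large $k$, and $\psi$ is strictly psh by Lemma \ref{lem:sup}. Now $\rho+\psi$ is a continuous strictly psh exhaustion function, so $X$ is Stein \cite{Nar}. On a Stein manifold, line bundles are classified by $H^2(X;\ZZ)$, which vanishes here.
\end{proof}

\subsection{The main estimate}
For $m\ge0$ and $\sigma\in H^0(X,K_X^m)$, let $|\sigma|$ be the pointwise norm induced by $\omega$. The case $m=0$ is that of holomorphic functions. Since $Ric\ge0$, the function $\log|\sigma|$ is psh when $\sigma\ne0$.

\begin{prop}\label{prop:BW}
Let $\sigma\in H^0(X,K_X^m)$ and $q>0$. If $|\sigma|e^{-q\phi}\in L^p$ for some $p\in(0,\infty)$, then
$$|\sigma|\le e^{q\phi}\max_B|\sigma|\quad\text{on }X.$$
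\end{prop}

\begin{proof}
We may assume that $\sigma\ne0$. Fix $\ep>0$ and $c>\max_B(\log|\sigma|+\ep\psi)$, and consider the strictly psh function
$$v=\frac{\log|\sigma|+\ep\psi-c}{q+\ep}.$$
It suffices to prove that $v\le\phi$, since we may then let $c$ decrease to the maximum and $\ep$ to $0$. Put
$$u=\max(v,\phi),\qquad w=u-\phi,\qquad W=\{w>0\},\qquad T=\ddbar(u+\phi)\ge0.$$
The function $u$ is continuous and psh, and $w$ vanishes near $B$. As $\psi-\phi$ is bounded, the hypothesis says that $e^{p(q+\ep)(v-\phi)}$ is integrable. Hence
\begin{equation}\label{eq:finite}
\int_W(1+w^2)\,dV<\infty .
\end{equation}
Consider the measure
$$\mu=\ddbar w\wedge T=(\ddbar u)^2-(\ddbar\phi)^2 .$$
It vanishes near $B$ and equals $(\ddbar u)^2$ on $X\setminus B$, so $\mu\ge0$. On the open set $W$ we have $u=v$, which is strictly psh, so $\mu(W)>0$ unless $W$ is empty. It is therefore enough to show that $\mu=0$.

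Let $\theta$ be a smooth non-increasing function with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. For $R\ge1$, put $\chi=\theta(\rho/R)$ and $\eta=\theta(\rho/2R)$. Below, $C$ denotes constants independent of $R$. Since $\theta'\le0$ and $\rho$ is psh with bounded gradient,
$$\ddbar\chi=\frac{\theta'}{R}\ddbar\rho+\frac{\theta''}{R^2}\sqrt{-1}\partial\rho\wedge\dbar\rho\le\frac{C}{R^2}\,\eta^2\omega .$$
Because $wT\ge0$, and $T\wedge\omega$ is a positive constant multiple of $\Delta(w+2\phi)\,dV$, we obtain
\begin{equation}\label{eq:mass}
\int_X\chi\,d\mu=\int_Xw\,\ddbar\chi\wedge T\le\frac{C}{R^2}\int_X\eta^2w\,\Delta(w+2\phi)\,dV .
\end{equation}
Continuous subharmonic functions lie in $W^{1,2}_{loc}$, so we may integrate by parts again. We use that $\nabla w=0$ almost everywhere outside $W$, and that $\nabla\phi$ and $\nabla\eta$ are uniformly bounded:
\begin{align*}
\int_X\eta^2w\,\Delta(w+2\phi)\,dV
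&=-\int_W\big\langle\eta^2\nabla w+2\eta w\nabla\eta,\ \nabla w+2\nabla\phi\big\rangle\,dV\\
&\le\int_W\big(-\eta^2|\nabla w|^2+C(1+w)\,\eta|\nabla w|+Cw\big)\,dV\\
&\le C\int_W(1+w^2)\,dV .
\end{align*}
By \eqref{eq:finite} and \eqref{eq:mass}, $\mu(\{\rho\le R\})\le C/R^2$. Letting $R\to\infty$ gives $\mu=0$.
\end{proof}

\section{Consequences of the Bernstein--Walsh inequality}\label{sec:cons}

For integers $m\ge0$ and real $q\ge0$, define
$$\sP^m_q=\{\sigma\in H^0(X,K_X^m):|\sigma|e^{-q\phi}\text{ is bounded}\},\qquad\sP^m=\bigcup_q\sP^m_q .$$
These spaces increase with $q$, because $\phi\ge0$, and $\sP^m_q\cdot\sP^{m'}_{q'}\subset\sP^{m+m'}_{q+q'}$. In particular $\sA:=\sP^0$ is an algebra of holomorphic functions containing the constants. By Proposition \ref{prop:BW}, $\sigma\in\sP^m_q$ as soon as $q>0$ and $|\sigma|e^{-q\phi}$ lies in some $L^p$.

\subsection{Existence of functions}

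\begin{lem}\label{lem:jets}
Given $1$-jets at finitely many points of $X$, there are $q>0$ and $f\in\sO(X)$ with these jets such that $fe^{-q\phi}\in L^2$. Consequently $\sA$ separates points and contains a system of local coordinates at each point.
\end{lem}

\begin{proof}
Choose a smooth compactly supported function $f_0$ that is holomorphic near the given points $x_i$ and has the given jets. Let $\xi^i$ be coordinates centred at $x_i$, and let $\chi_i$ be cut-off functions, supported in disjoint charts and equal to $1$ near $x_i$. By Corollary \ref{cor:psi},
$$\varphi=2q\psi+6\sum_i\chi_i\log|\xi^i|$$
is psh for large $q$, and $\varphi\le2q\phi+C$. Theorem \ref{thm:Hor} gives $h$ with $\dbar h=\dbar f_0$ and $\int_X|h|^2e^{-\varphi}dV<\infty$. Near $x_i$ the function $h$ is holomorphic and $|h|^2|\xi^i|^{-6}$ is integrable, so the $1$-jet of $h$ at $x_i$ vanishes. Take $f=f_0-h$.
\end{proof}

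\subsection{Multiplicity estimate}

\begin{prop}\label{prop:dim}
There is $q_0>0$ such that every non-zero $\sigma\in\sP^m_q$ vanishes to order at most $q+q_0$ at $o$. Hence $\dim\sP^m_q\le(q+q_0+1)^2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:jets}, fix $q_0>0$ and a non-zero $\tau\in\sO(X)$ with $\tau e^{-q_0\phi}\in L^2$. Then $|\sigma\tau|e^{-(q+q_0)\phi}\in L^2$. Since $\phi\le1$ on $B'$, Proposition \ref{prop:BW} gives
$$\max_{B'}\log|\sigma\tau|-\max_B\log|\sigma\tau|\le q+q_0 .$$
By the three circles theorem, the left hand side is at least the vanishing order of $\sigma\tau$ at $o$. So $\sigma$ is determined by its jet of order $\lfloor q+q_0\rfloor$ at $o$, and the dimension bound follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\sM$ be the field of meromorphic functions $\sigma/\sigma'$, where $\sigma,\sigma'\in\sP^m$ for some $m$ and $\sigma'\ne0$. It contains $\sA$. Fix $q_1>0$ and $f_1,f_2\in\sP^0_{q_1}$ that form local coordinates at $o$. They are algebraically independent. Put
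$$F=(f_1,f_2):X\to\CC^2,\qquad\Omega=df_1\wedge df_2 .$$

\subsection{Finite generation}

\begin{prop}\label{prop:siegel}
The field $\sM$ is a finite extension of $\CC(f_1,f_2)$.
\end{prop}

\begin{proof}
Suppose that $k$ elements of $\sM$ are linearly independent over $\CC(f_1,f_2)$. Write them over a common denominator, with numerators $\sigma_1,\dots,\sigma_k\in\sP^m_q$. The sections $\sigma_if_1^af_2^b$, for $0\le a,b\le l$, are linearly independent over $\CC$ and lie in $\sP^m_{q+2lq_1}$. By Proposition \ref{prop:dim},
$$k(l+1)^2\le(q+2lq_1+q_0+1)^2 .$$
Letting $l\to\infty$ gives $k\le4q_1^2$.
\end{proof}

Let $\sA_0\subset\sA$ be a finitely generated subalgebra containing $f_1$ and $f_2$, and let $\sR$ be its integral closure in $\sM$. By Noether's finiteness theorem, $\sR$ is a finite $\sA_0$-module with fraction field $\sM$. Thus $\sR$ is the coordinate ring of an irreducible normal affine surface $Y$ with function field $\sM$. The elements of $\sR$ are meromorphic and locally bounded on $X$, hence holomorphic. Evaluating them defines a holomorphic map $\Phi:X\to Y$. We call $(Y,\Phi)$ the \emph{model} of $\sA_0$.

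\subsection{Quasi-surjectivity}\label{sec:qs}
Let $(Y,\Phi)$ be the model of $\CC[f_1,f_2]$, with coordinate ring $\sR$. There is a finite morphism $z=(z_1,z_2):Y\to\CC^2$ with $z\circ\Phi=F$. Our goal in this subsection is the following.

\begin{prop}\label{prop:qs}
There is a closed analytic curve $D\subset X$, possibly empty, such that $\Phi$ maps $X\setminus D$ biholomorphically onto a Zariski open subset of $Y$.
\end{prop}

Choose a non-zero polynomial $\delta$ such that $z$ is an unramified covering over $\{\delta\ne0\}$, and put
$$\kappa=\delta(F)\,\Omega\in H^0(X,K_X),\qquad U=\{\kappa\ne0\}.$$
Since $K_X$ is trivial, $U$ is the complement of the zero set of a holomorphic function, and so it is Stein.

The map $\Phi$ is locally biholomorphic on $U$. It is also injective there. Indeed, suppose that $x,x'\in U$ have the same image. Any $f\in\sA$ is a rational function on $Y$, so its compositions with the two local inverses of $\Phi$ agree, and $f(x)=f(x')$. By Lemma \ref{lem:jets}, $x=x'$.

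We may therefore regard $U$ as an open subset of $Y$, on which $z=F$ is a local biholomorphism with fibres of bounded cardinality. The pull-back $d\lambda$ of Lebesgue measure is a constant multiple of $|\Omega|^2dV$. For $N>0$, let
$$\sH_N=\Big\{G\in\sO(U):\int_U\frac{|G|}{(1+|z|^2)^N}\,d\lambda<\infty\Big\}.$$

\begin{lem}\label{lem:rational}
The space $\sH_N$ is finite-dimensional and consists of rational functions on $Y$.
\end{lem}

\begin{proof}
We have $\int_U(1+|z|^2)^{-3}d\lambda<\infty$ and $1+|F|^2\le Ce^{2q_1\phi}$. So $|\Omega|e^{-3q_1\phi}\in L^2$. By Proposition \ref{prop:BW}, $\Omega\in\sP^1$, and hence $\kappa\in\sP^1_{q_2}$ for some $q_2$.

If $G\in\sH_N$, then $G\Omega^2$ is a holomorphic section of $K_X^2$ over $U$ with $|G\Omega^2|e^{-2Nq_1\phi}\in L^1$. In particular it is locally integrable on $X$. A Laurent expansion shows that it has at most a simple pole at the smooth points of the curve $X\setminus U$. So $\sigma=G\Omega^2\kappa$ extends holomorphically across those points, and then across the isolated singular points by Hartogs' theorem. For $q=2Nq_1+q_2$ we have $|\sigma|e^{-q\phi}\in L^1$, so $\sigma\in\sP^3_q$ by Proposition \ref{prop:BW}. Thus $G\mapsto\sigma$ embeds $\sH_N$ in the finite-dimensional space $\sP^3_q$, and $G=\sigma/(\Omega^2\kappa)\in\sM$.
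\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:qs}]
Let $b_1,\dots,b_r$ generate $\sR$ as a $\CC[z_1,z_2]$-module. Their linear combinations over $\CC$ take arbitrary values on any given fibre of $z$. Being integral over $\CC[z_1,z_2]$, they satisfy $|b_i|\le C(1+|z|)^k$ for some $k\ge0$. Put $N=k+3$.

By Lemma \ref{lem:rational}, there is a non-zero $h\in\sR$, divisible by $\delta(z)$, with $h\sH_N\subset\sR$. The set $Y_h=\{h\ne0\}$ is a connected manifold that meets $U$, and every element of $\sH_N$ extends holomorphically to it. We claim that $Y_h\subset U$. The proposition then follows with $D=\{h\Omega=0\}\subset X$.

If the claim fails, some ball in $Y_h$, in the local coordinates $z$, contains both a point of $U$ and a point outside $U$. Join the first to the second by a straight segment, and let $p$ be the first point of the segment that is not in $U$. After a translation and a unitary change of the coordinates $z$, we may assume that $z(p)=0$ and that the segment lies in $\{z_2=0\}$. This change alters $1+|z|^2$ only by a bounded factor.

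Choose a linear combination $b$ of the $b_i$ that equals $1$ at $p$ and vanishes at the other points of $z^{-1}(0)$. Since $p\notin U$, the function $g=b/z_1$ is holomorphic on $S=U\cap\{z_2=0\}$. Moreover,
$$\int_S\frac{|g|}{(1+|z|^2)^{k+1}}\,d\lambda_S\le C\int_\CC\frac{(1+|z_1|)^k}{|z_1|\,(1+|z_1|^2)^{k+1}}\,d\lambda(z_1)<\infty .$$
By Lemma \ref{lem:L1} with $\varphi=(k+1)\log(1+|z|^2)$, the function $g$ extends to some $G\in\sH_N$. But then $G$ is unbounded as we approach $p\in Y_h$ along the segment, a contradiction.
\end{proof}

\subsection{Completion of the proof}
It remains to account for the curve $D$.

\begin{lem}\label{lem:components}
The curve $D$ has finitely many irreducible components.
\end{lem}

\begin{proof}
Line bundles on $X$ are trivial, so each component $D_i$ is the divisor of a holomorphic function $h_i$. The closed forms $dh_i/h_i$ are linearly independent in $H^1(X\setminus D;\CC)$, as one sees by integrating them over small loops around the components. This space is finite-dimensional, since $X\setminus D$ is an algebraic variety by Proposition \ref{prop:qs}.
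\end{proof}

For each component $D_1,\dots,D_l$, choose $g_i\in\sA$ that is non-constant on $D_i$, using Lemma \ref{lem:jets}. Let $(\tilde Y,\tilde\Phi)$ be the model of $\CC[f_1,f_2,g_1,\dots,g_l]$. Then $\Phi$ is the composition of $\tilde\Phi$ with a birational morphism $\tilde Y\to Y$. By Proposition \ref{prop:qs}, $\tilde\Phi$ is injective on $X\setminus D$, and $X'=\tilde\Phi(X)$ contains a non-empty Zariski open subset of $\tilde Y$.

\begin{lem}\label{lem:embedding}
The set $X'$ is open in $\tilde Y$, and $\tilde\Phi:X\to X'$ is a biholomorphism.
\end{lem}

\begin{proof}
An irreducible curve in a fibre of $\tilde\Phi$ would have to be one of the $D_i$, and the functions $g_i$ exclude this. So the fibres are discrete. A holomorphic map with discrete fibres from a manifold to a normal space of the same dimension is open \cite{GR}, so $\tilde\Phi$ is open.

If two distinct points had the same image, the images of disjoint neighbourhoods of them would share a non-empty open set. This set would contain a point outside $\tilde\Phi(D)$, which has measure zero, contradicting the injectivity on $X\setminus D$. So $\tilde\Phi$ is a homeomorphism onto $X'$. Its inverse is holomorphic at the smooth points of $\tilde Y$, and hence everywhere by normality.
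\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We show that $X'$ is Zariski open. Its complement lies in an algebraic curve $\Gamma\subset\tilde Y$. Let $\Gamma_0$ be an irreducible component of $\Gamma$ that meets $X'$. Removing from it the finitely many singular points of $\Gamma$ and of $\tilde Y$ leaves a connected curve $\Gamma_0^*$, in which $\Gamma_0^*\cap X'$ is open and non-empty.

This subset is also closed. Suppose that points $p_n\in\Gamma_0^*\cap X'$ converge to $p\in\Gamma_0^*$, and take a coordinate bidisc around $p$ in which $\Gamma=\{\zeta_2=0\}$. Any $f\in\sO(X')$ has a Laurent expansion $\sum_ja_j(\zeta_1)\zeta_2^j$ on $\{\zeta_2\ne0\}$. The coefficients with $j<0$ vanish on a non-empty open set, and hence identically. So $f(p_n)$ is bounded for every $f\in\sO(X')$. Since $X'$ is Stein, this forces $p\in X'$.

Thus $\Gamma_0^*\subset X'$. It follows that $\tilde Y\setminus X'$ is the union of a finite set and those components of $\Gamma$ that do not meet $X'$.
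\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Positive sectional curvature implies $BK>0$, and convex functions on a K\"ahler manifold are psh. So by Theorem \ref{thm:GW}, $X$ is strongly Stein and diffeomorphic to $\RR^4$. By Theorem \ref{thm:strong}, it is biholomorphic to a smooth algebraic surface. This surface is contractible and simply connected at infinity, so it is $\CC^2$ by Theorem \ref{thm:Ra}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The role of the hypotheses}
In the proof of Theorem \ref{thm:strong}, the bisectional curvature appears only in Lemma \ref{lem:sup}. Elsewhere we use only the sign of the Ricci curvature. The function $\rho$ serves as the barrier in Proposition \ref{prop:weight}, provides the cut-off functions in Proposition \ref{prop:BW}, and makes $X$ Stein. As in \cite{DPS2}, we never prove that $\phi$ is an exhaustion function. The finiteness in \eqref{eq:finite} replaces properness in the main estimate, and Lemma \ref{lem:L1} replaces it at the boundary of $U$.

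\subsection{Higher dimensions}
The construction of the weight does not depend on the dimension, but three later steps do. In \eqref{eq:mass}, the measure $T\wedge\omega$ is a Laplacian only because $X$ is a surface. In Lemma \ref{lem:embedding}, one function for each component of $D$ suffices because these components are curves. Finally, Ramanujam's theorem fails in higher dimensions, so an algebraic structure alone would not identify $X$ with $\CC^n$.

\end{document}
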